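\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\db}{\bar\partial}
\newcommand{\seq}{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
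\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Fl}{Fl}

\title[Rigid vector bundles on non-K\"ahler surfaces]{Rigid holomorphic vector bundles of arbitrary rank on non-K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A holomorphic vector bundle is rigid if it has no non-trivial small deformation with fixed determinant. We determine the rigid bundles of every rank on every compact non-K\"ahler surface. In rank at least $2$ they exist exactly on Inoue surfaces, on elliptic surfaces over a curve of genus one, on elliptic surfaces over $\PP^1$ with at least three multiple fibres, and on blowups of these. In rank $2$ this completes and corrects a list of K\"uhnel. For minimal class VII surfaces with $b_2>0$, the last step uses the recent proof of the global spherical shell conjecture.
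\end{abstract}

\maketitle

\section{Motivation}

Rigid bundles are the isolated points of the moduli problem for holomorphic vector bundles with fixed determinant. On a compact non-K\"ahler surface they are simple and have discriminant $0$, the least possible value. This is restrictive enough to make a complete list a reasonable aim.

The problem was taken up by K\"uhnel, first in connection with deformations preserving the Ricci curvature \cite{K07} and then systematically in rank $2$ \cite{K11}. The list in \cite[Thm.~2.1]{K11} consists of Inoue surfaces, primary Kodaira surfaces with isogenous base and fibre, and two undecided families of class VII surfaces. The non-filtrable bundles on Inoue surfaces are left open as well. In higher rank it was known that diagonal Hopf surfaces carry no rigid bundles (\cite[Prop.~3.1]{Mo}, \cite[Cor.~5.1]{K11}).

Two other developments bear on the question. The first is the spectral description of bundles on non-K\"ahler elliptic surfaces, worked out in rank $2$ by Br\^inz\u anescu and Moraru \cite{BM}. Related to it is Verbitsky's theorem \cite{Ve} that stable bundles on positive principal elliptic fibrations of dimension at least $3$ are pullbacks up to a twist. The second is the proof of the global spherical shell conjecture \cite{OAI,Li}, which determines the fundamental group of the class VII surfaces left undecided in \cite{K11}.

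Here we treat all ranks and all non-K\"ahler surfaces, with no assumption of stability or filtrability.

\section{Results}

Surfaces are compact and connected. A \emph{twist} of a bundle is its tensor product with a line bundle. A minimal non-K\"ahler surface is elliptic, an Inoue surface, a non-elliptic Hopf surface, or of class VII with $b_2>0$ \cite{BHPV,LYZ,Te}. By Inoue surfaces we mean those of \cite{In}, which have $b_2=0$ and no curves.

We need the following notation.
\begin{itemize}
\item $\cV_\rho$ is the flat bundle of a representation $\rho:\pi_1(X)\to GL(k,\C)$. On an Inoue surface, $\cA$ is the canonical extension, i.\,e.\ the non-split extension $0\to K_X\to\cA\to\cO_X\to0$.
\item For a minimal elliptic surface $\pi:X\to B$, let $g$ be the genus of $B$, $T$ the general fibre, $T^\vee=\Pic^0(T)$, and $m_1,\dots,m_s\ge2$ the multiplicities of the multiple fibres. These make $B$ an orbifold, and orbifold bundles on $B$ pull back to vector bundles on $X$. An orbifold bundle $\cF$ is \emph{exceptional} if it is simple and $H^1(\cEnd\,\cF)=0$.
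\item An \emph{\'etale spectral curve} is a smooth connected curve $C\subset B\times T^\vee$ which is an unramified cover of $B$. We put $X_C=X\times_BC$, with projections $p:X_C\to X$ and $\pi_C:X_C\to C$. A line bundle on $X_C$ is \emph{tautological} if it restricts to $\lambda$ on the fibre over a general point $(b,\lambda)\in C$. Such line bundles always exist (Lemma \ref{taut}).
\end{itemize}

\begin{thm}\label{result}
The rigid bundles on a non-K\"ahler surface are exactly the twists of pullbacks of rigid bundles on its minimal model $X$. The rigid bundles on $X$ are exactly the following.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
{\bf no.}&{\bf minimal model}&{\bf rigid bundles}\\
\hline
1&Inoue&$\cV_\rho\otimes S^n\cA$ with $\rho$ irreducible, $n\ge0$\\
\hline
2&elliptic, $g=0$&$\cL\otimes\pi^*\cF$ with $\cL\in\Pic(X)$,\\
&&$\cF$ an exceptional orbifold bundle\\
\hline
3&elliptic, $g=1$&$p_*(\cL\otimes\pi_C^*\cF)$ with $C$ an \'etale spectral curve,\\
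&&$\cL$ tautological, $\cF$ a stable vector bundle on $C$\\
\hline
4&all others&line bundles\\
\hline
\end{tabular}
\end{center}
\end{thm}

The entries can be made concrete. In case 1 the bundle determines $\rho$ and $n$, and Corollary \ref{count} counts the rigid bundles of each rank. In case 2 the bundles correspond to open orbits in products of flag varieties (Proposition \ref{exc}). In case 3 the curves $C$ are the translates of those elliptic subgroups of $B\times T^\vee$ that dominate $B$, and $\cF$ is one of Atiyah's bundles of coprime rank and degree.

The global spherical shell theorem is at present available in the preprints \cite{OAI,Li}. We use it once, at the end of the proof of Theorem \ref{seven}, to know that a minimal class VII surface with $b_2>0$ has cyclic fundamental group. No statement about other surfaces depends on it.

\begin{thm}\label{smooth}
On a non-K\"ahler surface the following hold.
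\begin{enumerate}
\item Every simple bundle of discriminant $0$ has unobstructed deformations with fixed determinant.
\item $\cE$ is rigid if and only if $H^1(\ad\cE)=0$. In this case $H^i(\ad\cE)=0$ for all $i$.
\item Up to twist there are only finitely many rigid bundles of each rank.
\end{enumerate}
\end{thm}

\begin{cor}\label{ranks}
Rigid bundles of every rank exist in cases 1 and 3, and in case 2 if $\sum(1-1/m_i)\ge2$. In case 2 with multiplicities $(2,2,m)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, the ranks that occur are exactly those up to $2$, $3$, $4$, $6$, respectively. On all remaining surfaces only line bundles are rigid.
\end{cor}

\begin{cor}\label{two}
A non-K\"ahler surface has a rigid rank $2$ bundle if and only if its minimal model is one of the following.
\begin{enumerate}
\item An Inoue surface. The filtrable rigid rank $2$ bundles are the twists of $\cA$. Non-filtrable ones exist, apart from the two exceptions in Corollary \ref{count}.
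\item An elliptic surface with $g=0$ and $s\ge3$. All rigid rank $2$ bundles are filtrable.
\item An elliptic surface with $g=1$. Up to twist there is exactly one filtrable rigid rank $2$ bundle. A non-filtrable one exists if and only if there is an isogeny $B\to T^\vee$ whose kernel is cyclic of even order.
\end{enumerate}
\end{cor}

Thus the undecided cases of \cite[Thm.~2.1]{K11} do not occur. On the other hand, that list omits several kinds of surfaces which do carry rigid rank $2$ bundles: Hopf surfaces with three multiple fibres, all secondary Kodaira surfaces, the remaining primary Kodaira surfaces, and the properly elliptic surfaces with $g\le1$. Examples \ref{exhopf} and \ref{exkod} can be checked independently of the classification. The latter also shows that a stable rigid rank $2$ bundle may be filtrable, contrary to \cite[Thm.~2.2]{K11}.

\section{Introduction}

From now on $X$ is a non-K\"ahler surface. A small deformation of a bundle $\cE$ is a holomorphic bundle on the product of $X$ with a smooth germ which restricts to $\cE$ on the central fibre. We write $\cEnd\,\cE=\cO_X\oplus\ad\cE$.

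\begin{defn}
$\cE$ is \emph{rigid} if every small deformation inducing the trivial deformation of $\det\cE$ is itself trivial. It is \emph{unobstructed} if there is a determinant preserving small deformation whose Kodaira--Spencer map is onto $H^1(\ad\cE)$.
\end{defn}

For a torsion-free sheaf $\cE$ of rank $r$ put
$$\nu(\cE)=\frac{c_1(\cE)}r\in\NS(X)\otimes\Q,\qquad
\Delta(\cE)=\frac1r\Big(c_2(\cE)-\frac{r-1}{2r}c_1(\cE)^2\Big).$$
Then $\mathrm{ch}(\cE)=r(1+\nu+\frac12\nu^2-\Delta)$, so $\Delta$ is additive on tensor products of bundles. Degrees and stability refer to a fixed Gauduchon metric. We use three known facts.
\begin{itemize}
\item[(A)] $\chi(\cO_X)=0$, and the intersection form on $\NS(X)\otimes\Q$ is negative semidefinite. In class VII it is negative definite and $K_X^2=-b_2(X)$ \cite{BHPV}.
\item[(B)] $\Delta(\cE)\ge0$ for every torsion-free sheaf \cite{BL}.
\item[(C)] A stable bundle with $\Delta=0$ has a projectively flat hermitian metric. If also $\deg=0$ and $c_1^2=0$, the metric can be chosen flat. Conversely, a bundle with a projectively flat hermitian metric is polystable \cite{Bu,LT}.
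\end{itemize}
For bundles $\cE,\cF$ and $\xi=\nu(\cF)-\nu(\cE)$, the Riemann--Roch formula reads
\begin{equation}\label{rr}
\chi(\cHom(\cE,\cF))=\rk\cE\cdot\rk\cF\cdot\Big(\tfrac12\xi.(\xi-K_X)-\Delta(\cE)-\Delta(\cF)\Big).
\end{equation}
In particular,
\begin{equation}\label{fam}
h^1(\ad\cE)-h^2(\ad\cE)=h^0(\ad\cE)+2r^2\Delta(\cE).
\end{equation}

The first part of the next statement is \cite[Prop.~3.2]{K11}.

\begin{prop}\label{imm}
A rigid bundle is simple and has $\Delta=0$. If $H^1(\ad\cE)=0$, then $\cE$ is rigid, and the converse holds if $\cE$ is unobstructed.
\end{prop}

\begin{proof}
The Kuranishi family with fixed determinant consists of operators $\db+a(\xi)$ with $a(\xi)=\xi+O(|\xi|^2)$ trace-free. Here $\xi$ runs through the zero set of a holomorphic germ $H^1(\ad\cE)\to H^2(\ad\cE)$, and classes are identified with harmonic forms. If $h^1(\ad\cE)>h^2(\ad\cE)$, this zero set contains an arc $\xi(t)=t^kv+\cdots$ with $k\ge1$ and $v\neq0$. A trivialisation over the arc is a family of gauge transformations $\varphi=\sum\varphi_jt^j$ with $\db\varphi=\varphi\,a(\xi(t))$. Comparing coefficients gives $\db\varphi_0=0$ and $v=\db(\varphi_0^{-1}\varphi_k)$, which is impossible. So for rigid $\cE$ the left side of (\ref{fam}) is at most $0$, and (B) gives the first claim.

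If $H^1(\ad\cE)=0$, the family of twists of $\cE$ by $\Pic^0(X)$ has bijective Kodaira--Spencer map and is therefore complete. So every small deformation has the form $\cE\otimes\cL_t$ with $\cL_0=\cO_X$. If it preserves the determinant, then $\cL_t^r$ is trivial and $\cL_t$ is constant. The last claim holds because a trivial deformation has zero Kodaira--Spencer map.
\end{proof}

Our task is thus to describe the simple bundles with $\Delta=0$. As in \cite{K11} for rank $2$, their restrictions to curves are controlled by elementary modifications. Let $D\subset X$ be a smooth curve, $\cQ$ a quotient bundle of $\cE|_D$ of rank $k$, and $\cE'=\ker(\cE\to\cQ)$. As a sheaf on $X$, $\cQ$ has Chern character $kD+(\deg\cQ-\frac k2D^2)$. Hence
\begin{equation}\label{elm}
2r\Delta(\cE')=2r\Delta(\cE)+2\deg\cQ-\frac{2k}r\deg\cE|_D-\frac{k(r-k)}rD^2 .
\end{equation}

\begin{prop}\label{blow}
Let $\sigma:Y\to X$ be the blowup of a point.
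\begin{enumerate}
\item Every bundle on $Y$ with $\Delta=0$ is a twist of $\sigma^*\cE$ for a bundle $\cE$ with $\Delta(\cE)=0$.
\item $H^i(\ad\sigma^*\cE)=H^i(\ad\cE)$ for all $i$, and $\sigma^*\cE$ is unobstructed if $\cE$ is.
\end{enumerate}
\end{prop}

\begin{proof}
After a twist, the restriction of the given bundle to the exceptional curve $D$ is $\cO_D^k\oplus\bigoplus_{j=1}^{r-k}\cO_D(a_j)$ with $k\ge1$ and all $a_j\ge1$. For the quotient $\cO_D^k$, the right side of (\ref{elm}) is $\frac kr(r-k-2\sum a_j)$. By (B) this forces $k=r$. A bundle which is trivial on $D$ is a pullback, and pulling back preserves $\Delta$. The second part follows from $R\sigma_*\cO_Y=\cO_X$ and by pulling back deformations.
\end{proof}

The following lemma takes over the role played in rank $2$ by the distinction between filtrable and non-filtrable bundles.

\begin{lemma}\label{sub}
Let $\cE$ be a bundle with $\Delta(\cE)=0$, let $\cS\subset\cE$ be a saturated subsheaf with $0<\rk\cS<\rk\cE$, and put $\cQ=\cE/\cS$. Then $\cS$ and $\cQ$ are locally free with $\Delta=0$, and $(\nu(\cS)-\nu(\cQ))^2=0$. If $\cE$ is simple, then
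$$\Hom(\cS,\cQ\otimes K_X)\neq0 .$$
\end{lemma}

\begin{proof}
Put $\xi=\nu(\cS)-\nu(\cQ)$. Additivity of the Chern character gives
$$0=r\Delta(\cE)=\rk\cS\cdot\Delta(\cS)+\rk\cQ\cdot\Delta(\cQ)-\frac{\rk\cS\cdot\rk\cQ}{2r}\,\xi^2 .$$
By (A) and (B) all three terms vanish. A torsion-free sheaf which is not locally free has larger discriminant than its double dual, so $\cS$ and $\cQ$ are locally free. Semidefiniteness gives $\xi.K_X=0$, hence $\chi(\cHom(\cQ,\cS))=0$ by (\ref{rr}). If $\cE$ is simple, then $\Hom(\cQ,\cS)=0$ and $\Ext^1(\cQ,\cS)\ne0$. Thus $\Ext^2(\cQ,\cS)\neq0$, and Serre duality concludes the proof.
\end{proof}

\begin{lemma}\label{flat}
On a Hopf or Inoue surface, $\rho\mapsto\cV_\rho$ is a bijection between the isomorphism classes of irreducible representations of $\Gamma=\pi_1(X)$ and those of stable bundles with $\Delta=0$. On a suitable finite unramified cover, $\cV_\rho$ becomes a direct sum of line bundles of equal degree.
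\end{lemma}

\begin{proof}
Since $b_1(X)=1$, the degree defines an isomorphism $\Hom(\Gamma,\R_{>0})\to\R$ \cite[\S1.3]{LT}. So a stable bundle with $\Delta=0$ has a twist of degree $0$ by a flat line bundle. As $b_2(X)=0$, this twist is unitary flat by (C), and its holonomy is irreducible.

Conversely, let $\rho$ be irreducible. The group $\Gamma$ is virtually solvable \cite{In,Ko}. By the theorems of Lie--Kolchin and Clifford, the restriction of $\rho$ to some normal subgroup $\Gamma'$ of finite index is a sum of $\Gamma$-conjugate characters $\chi_j$. The corresponding cover is again of class VII, so $b_1(\Gamma')=1$ and $\Hom(\Gamma',\R_{>0})=\Hom(\Gamma,\R_{>0})$. Hence all $|\chi_j|$ are the restriction of one character $\chi:\Gamma\to\R_{>0}$. This proves the last assertion.

The representation $\rho\chi^{-1}$ has bounded image and so is unitary. Holomorphic sections of unitary flat bundles are parallel, by the maximum principle. Therefore $\cV_\rho$ is simple as well as polystable, i.\,e.\ stable. Its degree determines $\chi$, and the same remark on sections shows that $\cV_\rho$ determines $\rho\chi^{-1}$.
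\end{proof}

\section{Rigid vector bundles on Inoue surfaces}

The filtrable rank $2$ case of the following theorem is contained in \cite[Thm.~4.1]{K11}.

\begin{thm}\label{inoue}
On an Inoue surface the simple bundles with $\Delta=0$ are exactly the bundles $\cE=\cV_\rho\otimes S^n\cA$ with $\rho$ irreducible and $n\ge0$. They are pairwise non-isomorphic and satisfy $H^1(\ad\cE)=0$.
\end{thm}

\begin{proof}
We describe iterated extensions by a finite-dimensional subcomplex of the Dolbeault complex, a device familiar from \cite[\S3]{Si}.

\emph{Step 1: extensions of stable bundles.} By \cite{In}, $K=K_X$ is the flat bundle of a character $\kappa$, given by the constant Jacobians of the deck transformations, and $\kappa$ is not unitary. Hence the representations $\rho\kappa^j$, $j\in\Z$, are pairwise non-isomorphic.

Let $\rho,\rho'$ be irreducible. Pull $\cV_\rho$ and $\cV_{\rho'}$ back to a common finite cover as in Lemma \ref{flat}. This cover has no curves, so every non-zero map between line bundles on it is an isomorphism. Thus $\Hom(\cV_\rho,\cV_{\rho'})\ne0$ implies that the slopes agree, and then $\rho\cong\rho'$ by stability.

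Choose $\db$-closed forms $\theta$ and $\eta$ spanning $H^1(\cO_X)$ and $H^1(K)$. By Serre duality $\theta\wedge\eta$ spans $H^2(K)$. We know $H^0$ of $\cHom(\cV_\rho,\cV_{\rho'})$, hence $H^2$ by duality, and the Euler characteristic is $0$. So the cohomology of this bundle has the basis
\begin{equation}\label{table}
\id,\ \ \theta\id\quad\text{if }\rho'=\rho,\qquad\qquad
\eta\id,\ \ (\theta\wedge\eta)\id\quad\text{if }\rho'=\rho\kappa,
\end{equation}
and it vanishes if $\rho'$ is isomorphic to neither. The listed classes are non-zero because their traces are.

\emph{Step 2: a linear model.} By a \emph{module} we mean a finite-dimensional graded vector space $U=\bigoplus_{j\in\Z}U_j$ with commuting nilpotent endomorphisms $x$ of degree $0$ and $y$ of degree $1$. Put
$$\Phi(U)=\Big(\bigoplus_jU_j\otimes K^j,\ \ \db+x\theta+y\eta\Big).$$
The square of this operator is $[x,y]\,\theta\wedge\eta=0$, so $\Phi(U)$ is a holomorphic bundle. Fix $\cV=\cV_\rho$ with $\rho$ irreducible, and consider the complex
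\begin{equation}\label{kos}
U_j\xrightarrow{\ u\mapsto(xu,yu)\ }U_j\oplus U_{j+1}\xrightarrow{\ (v,v')\mapsto xv'-yv\ }U_{j+1}.
\end{equation}
It maps to the Dolbeault complex of $\cEnd\,\cV\otimes\Phi(U)\otimes K^{-j}$ by
$$u\mapsto\id\otimes u,\qquad(v,v')\mapsto\id\otimes(v\theta+v'\eta),\qquad u'\mapsto\id\otimes u'\,\theta\wedge\eta .$$
This map is a quasi-isomorphism. For $\dim U=1$ that is the content of (\ref{table}). Both complexes are exact functors of $U$, and every module is an iterated extension of one-dimensional ones. So the five lemma gives the general case.

It follows that every iterated extension of bundles $\cV\otimes K^j$ has the form $\cV\otimes\Phi(U)$. Indeed, an extension of $\cV\otimes K^j$ by $\cV\otimes\Phi(U')$ is represented by a cocycle $(v,v')$ of the complex (\ref{kos}) for $U'$. Put $U=U'\oplus\C e$ with $\deg e=j$, $xe=v$ and $ye=v'$. The cocycle condition says that $x$ and $y$ commute, and the extension is $\cV\otimes\Phi(U)$.

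\emph{Step 3: classification.} Let $\cE$ be simple with $\Delta(\cE)=0$. A bundle without subsheaves of intermediate rank is stable. So by Lemmas \ref{sub} and \ref{flat}, $\cE$ is an iterated extension of bundles $\cV_\rho$. By Step 1 it splits as a direct sum according to the classes of the $\rho$ modulo powers of $\kappa$. Since $\cE$ is simple, only one class occurs, and $\cE=\cV\otimes\Phi(U)$.

The map $x$ commutes with $\db+x\theta+y\eta$. It is thus a nilpotent holomorphic endomorphism of $\cE$, and so $x=0$. Now $U$ is a direct sum of Jordan chains of $y$ consisting of homogeneous vectors. By simplicity there is only one chain $e,ye,\dots,y^ne$. Since $\cA$ corresponds to the chain in degrees $0,1$, we have $\Phi(U)=K^{\deg e}\otimes S^n\cA$. Hence $\cE$ has the asserted form.

Conversely, let $U$ be such a chain and $\cE=\cV\otimes\Phi(U)$. Then $\Delta(\cE)=0$ and $\cEnd\,\cE=\cEnd\,\cV\otimes\Phi(\End U)$. By Step 2, $H^0(\cEnd\,\cE)$ and $H^2(\cEnd\,\cE)$ are the kernel and cokernel of
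$$[y,\cdot\,]:(\End U)_0\seq(\End U)_1 .$$
The two spaces have dimensions $n+1$ and $n$, and the kernel consists of the scalars. So $\cE$ is simple and $H^2(\cEnd\,\cE)=0$, and (\ref{fam}) gives $H^1(\ad\cE)=0$.

Finally, Steps 1 and 2 show that $\cV_{\rho\kappa^n}$ is the only stable bundle with $\Delta=0$ admitting a non-zero map to $\cV_\rho\otimes S^n\cA$. Together with the rank, this determines $n$ and $\rho$.
\end{proof}

To count these bundles, recall from \cite{In} that $\pi_1(X)=N\rtimes_\psi\Z$ is of one of the following types.
\begin{itemize}
\item Type $S^0$: $N=\Z^3$, and $\psi$ is a matrix $M\in SL(3,\Z)$.
\item Type $S^\pm$: $N$ is generated by $g_1,g_2$ and a central element $g_3$, subject to $[g_1,g_2]=g_3^\ell$ with $\ell\neq0$. On $N/\langle g_3\rangle$ the automorphism $\psi$ acts by a matrix $M\in GL(2,\Z)$ with eigenvalues $\alpha>1$ and $\pm1/\alpha$, and $\psi(g_3)=g_3^{\pm1}$.
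\end{itemize}
In no case does $M$ have an eigenvalue of modulus $1$. For type $S^0$ put $c(1,e)=1$ and $c(q,e)=0$ for $q>1$. For type $S^\pm$ let $c(q,e)$ be the number of $\zeta\in\C^*$ such that $\zeta^\ell$ has order $q$ and $\zeta^{(\pm1)^e}=\zeta$. Finally, put
$$f(q,e)=c(q,e)\,|\det(M^e-I)| .$$

\begin{cor}\label{count}
Up to twists by $\Pic^0(X)$, the number of rigid bundles of rank $r$ on an Inoue surface is
$$\sum_{qh=r}\ \frac1h\sum_{e=1}^{h}f\big(q,\gcd(e,h)\big).$$
A non-filtrable rigid rank $2$ bundle exists, except precisely for type $S^0$ with $|\det(M+I)|=1$ and type $S^-$ with $\tr M=1$ and $|\ell|=2$.
\end{cor}

\begin{proof}
By Clifford's theorem, the irreducible constituents of $\rho|_N$ form a finite $\psi$-orbit, say of length $e$, and $\rho$ is induced from an isotypic component, on which $N\rtimes e\Z$ acts irreducibly. A constituent extends to $N\rtimes e\Z$, uniquely up to a character of $e\Z$. As $e\Z$ is cyclic, the isotypic component is such an extension. Conversely, every finite orbit gives an irreducible representation in this way. So the irreducible $\rho$ modulo $\Pic^0(X)=\Hom(\Z,\C^*)$ correspond to the finite orbits. An orbit of length $e$ of $q$-dimensional representations gives $\dim\rho=qe$.

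We claim that $\psi^e$ fixes exactly $f(q,e)$ irreducible $q$-dimensional representations of $N$. For type $S^0$ this is clear. For type $S^\pm$, the element $g_3$ acts by a scalar $\zeta$ such that $\zeta^\ell$ has order $q$. The generators $g_1,g_2$ then act by multiples of the usual diagonal and cyclic shift matrices. For fixed $\zeta$ the representation is thus classified by the scalars $(g_1^q,g_2^q)\in(\C^*)^2$. The automorphism $\psi^e$ replaces $\zeta$ by $\zeta^{(\pm1)^e}$. If it fixes $\zeta$, it acts on $(\C^*)^2$ as a translate of the automorphism given by $M^e$, and has $|\det(M^e-I)|$ fixed points. This proves the claim.

Since $r=qe(n+1)$, we have to count, for each factorisation $r=qh$, the orbits of length dividing $h$. Burnside's lemma gives the formula.

The non-filtrable rigid rank $2$ bundles are the $\cV_\rho$ with $\dim\rho=2$, by Step 1 above. They exist if and only if $f(2,1)>0$ or $f(1,2)>f(1,1)$. For type $S^0$ this means $|\det(M+I)|>1$. We have $f(2,1)>0$ for type $S^+$, and for type $S^-$ with $\ell$ odd. For type $S^-$ with $\ell$ even, $f(2,1)=0$, $f(1,2)=|\ell|(\tr M)^2$ and $f(1,1)=2\tr M>0$.
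\end{proof}

\section{Rigid vector bundles on the other class VII surfaces}

We begin with Hopf surfaces, primary or secondary.

\begin{thm}\label{hopf}
On a Hopf surface the simple bundles with $\Delta=0$ are exactly the $\cV_\rho$ with $\rho$ irreducible, and $H^1(\ad\cV_\rho)=0$. If the surface is not elliptic, they are line bundles.
\end{thm}

\begin{proof}
A finite unramified cover of $X$ is a primary Hopf surface. In Kodaira's normal form \cite{Ko} it carries a meromorphic form $dz_1\wedge dz_2/(z_1z_2)$ or $dz_1\wedge dz_2/z_2^{m+1}$, with poles and without zeros. Hence $\deg K_X<0$.

Suppose $\cE$ is simple with $\Delta(\cE)=0$, but not stable. If $\cE$ is not semistable, let $\cS$ be the first step of its Harder--Narasimhan filtration \cite{Br}. Otherwise let $\cS$ be a saturated subsheaf of intermediate rank with the slope of $\cE$. In both cases $\cS$ is semistable, and no subsheaf of $\cE/\cS$ has larger slope than $\cS$. So $\Hom(\cS,(\cE/\cS)\otimes K_X)=0$, contradicting Lemma \ref{sub}.

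Thus $\cE$ is stable, and Lemma \ref{flat} applies. Stability gives $\Hom(\cE,\cE\otimes K_X)=0$, so $H^1(\ad\cE)=0$ by Serre duality and (\ref{fam}). A non-elliptic Hopf surface has fundamental group $\Z\times\Z/l$ for some $l\ge1$ \cite{Ko}, and then every irreducible representation is a character.
\end{proof}

\begin{example}\label{exhopf}
Let $X$ be the quotient of $\C^2\setminus\{0\}$ by the group generated by $z\mapsto2z$ and the quaternion group $Q_8\subset SU(2)$. Then $\ad T_X$ is the sum of three non-trivial line bundles of order $2$. These have no sections, and $\deg K_X<0$ gives $H^2=0$. By Riemann--Roch, $H^1=0$ as well. So the tangent bundle of $X$ is rigid.
\end{example}

For $b_2>0$ we replace the degree of $K_X$ by its intersection numbers with curves, which are also used in \cite[Thm.~5.6]{K11}.

\begin{thm}\label{seven}
On a minimal class VII surface with $b_2>0$, every simple bundle with $\Delta=0$ is a line bundle.
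\end{thm}

\begin{proof}
We first recall why $K_X.D\ge0$ for every irreducible curve $D$. If $D^2=0$, then $D$ is numerically trivial by (A). If $D^2<0$ and $K_X.D<0$, then $D$ is a $(-1)$-curve, which minimality excludes.

Let $\cG$ be a bundle with $\Delta(\cG)=0$ and $\nu(\cG)=0$. We claim that $H^0(\cG\otimes K_X)=0$. Otherwise $\cG$ contains a saturated subsheaf $K_X^{-1}(D)$ with $D\ge0$. Its rational Chern class vanishes. This is clear if $\rk\cG=1$, and otherwise follows from Lemma \ref{sub} and negative definiteness. But then $K_X.D=K_X^2=-b_2(X)<0$, a contradiction.

Now let $\cE$ be simple of rank $r$ with $\Delta(\cE)=0$. If $\cS$ were a saturated subsheaf of intermediate rank, the claim would apply to $\cG=\cHom(\cS,\cE/\cS)$ and contradict Lemma \ref{sub}. Hence $\cE$ is stable. By (C), $\cEnd\,\cE$ is the flat bundle of a homomorphism $\pi_1(X)\to PU(r)$, acting on matrices by conjugation. Since $\cE$ is simple, only scalar matrices are invariant. For $r\ge2$ every unitary matrix commutes with some non-scalar matrix, so $\pi_1(X)$ cannot be cyclic.

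By \cite{OAI} and \cite[Thm.~1.2]{Li}, every minimal class VII surface with $b_2>0$ contains a global spherical shell. By Kato \cite{Ka} it is then a deformation of a blown-up primary Hopf surface. So $\pi_1(X)\cong\Z$ and $r=1$.
\end{proof}

\begin{rem}
If $X$ contains a cycle of rational curves, then $\pi_1(X)\cong\Z$ already follows from Nakamura's deformation theorem \cite{Na}. For these surfaces the proof is independent of \cite{OAI,Li}, for every $b_2$ and every rank.
\end{rem}

\section{Rigid vector bundles on non-K\"ahler elliptic surfaces}

Let $\pi:X\to B$ be a minimal non-K\"ahler elliptic surface. The main result of this section is the following.

\begin{thm}\label{ell}
Every simple bundle on $X$ with $\Delta=0$ is unobstructed. The rigid bundles are those of case 2 of Theorem \ref{result} if $g=0$, those of case 3 if $g=1$, and the line bundles if $g\ge2$.
\end{thm}

The surface $X$ arises from $B\times T$ by logarithmic transformations (see \cite[\S2]{BM}). So over a small neighbourhood of a point $b\in B$ of multiplicity $m\ge1$ it is the quotient of $D\times T$, where $D$ is a disc, by
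$$(z,w)\mapsto(e^{2\pi i/m}z,\ w+\tau),\qquad\tau\in T\text{ of order }m .$$
We call $D\times T$ a \emph{chart} and the curves $\{z\}\times T$ \emph{chart fibres}. Changes of charts are translations on the fibres. Therefore the class of $d\bar w$ trivialises $R^1\pi_*\cO_X$. By the Leray sequence this class lifts to $H^1(\cO_X)$, and $h^1(\cO_X)=g+1$. Exponentiating its multiples, we find for each $\lambda\in T^\vee$ a line bundle $P_\lambda\in\Pic^0(X)$ restricting to $\lambda$ on every chart fibre.

An orbifold bundle $\cF$ on $B$ is given on the discs $D$ by $\Z/m$-equivariant bundles. Its cohomology is that of the sheaf $|\cF|$ of invariant sections. By Grauert's theorem, the bundles $\pi^*\cF$ are exactly the bundles on $X$ which are trivial on all chart fibres.

Equivalently \cite{FS}, $\cF$ is an ordinary bundle $\cW=|\cF|$ together with a flag with $m_i$ steps in the fibre at the $i$-th multiple point, for each $i$. The dimensions of the steps, which may be zero, are the multiplicities of the characters of $\Z/m_i$. The sheaf $|\cEnd\,\cF|$ consists of the endomorphisms of $\cW$ preserving the flags. Writing $f_i\in\Fl_i$ for the flags and their flag varieties, we get an exact sequence
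\begin{equation}\label{par}
0\seq|\cEnd\,\cF|\seq\cEnd\,\cW\seq\bigoplus_iT_{f_i}\Fl_i\seq0 .
\end{equation}
All of this also applies to $X_C\to C$.

The next lemma is known, cf.\ \cite[\S2.1]{BM}.

\begin{lemma}\label{taut}
For every \'etale spectral curve $C$ there is a tautological line bundle on $X_C$. It is unique up to pullbacks of orbifold line bundles on $C$.
\end{lemma}

\begin{proof}
Over a small disc in $C$, lift the projection $C\to T^\vee$ to a holomorphic function $a$ with values in $H^1(\cO_T)=\C\,d\bar w$. The operator $\db+a$ on the chart is invariant and defines a tautological line bundle over the disc. Two tautological bundles differ by a bundle which is trivial on all chart fibres, and this proves uniqueness. Choose a cover of $C$ whose overlaps are contractible and contain no multiple points. The local bundles are isomorphic on the overlaps, and the obstruction to gluing them lies in $H^2(C,\cO_C^*)=0$.
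\end{proof}

For a complex $r\times r$ matrix $A$ let $E_A$ be the bundle $(T\times\C^r,\ \db+A\,d\bar w)$ on $T$. By Atiyah's classification \cite{At}, these are the semistable bundles of degree $0$. The characters of $T$ are the functions $\exp(\gamma\bar w-\bar\gamma w)$ with $\gamma$ in a lattice $\Lambda$, and $T^\vee=\C/\Lambda$. The \emph{spectrum} of $E_A$ is the set of classes in $T^\vee$ of the eigenvalues of $A$. The generalised eigenspaces of $A$, grouped by these classes, form the \emph{spectral decomposition}.

\begin{lemma}\label{normal}
\begin{enumerate}
\item An isomorphism $E_A\to E_{A'}$ covering a translation of $T$ respects the spectral decompositions and intertwines the nilpotent parts of $A$ and $A'$.
\item Let a bundle on $D\times T$ be semistable of degree $0$ on $\{0\}\times T$. After shrinking $D$, it is given by $\db+A(z)\,d\bar w$, where $A(z)$ is holomorphic and distinct eigenvalues of $A(0)$ are distinct modulo $\Lambda$.
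\end{enumerate}
\end{lemma}

\begin{proof}
Translations preserve $\db+A\,d\bar w$, so we may ignore them. The Dolbeault operator of $\cHom(E_A,E_{A'})$ acts on the Fourier coefficient of index $\gamma$ by
$$\varphi_\gamma\mapsto(A'+\gamma)\varphi_\gamma-\varphi_\gamma A .$$
Each coefficient of a holomorphic map thus intertwines $A$ and $A'+\gamma$. This proves (1).

For (2), write the central restriction as $E_{A_0}$ with the eigenvalues chosen as required. For $A=A'=A_0$ and $\gamma\ne0$ the displayed map is invertible. So $H^1(\cEnd\,E_{A_0})$ is spanned by constant matrices times $d\bar w$. The family of all $E_A$ therefore has surjective Kodaira--Spencer map at $A_0$ and is complete.
\end{proof}

\begin{prop}\label{struct}
Every simple bundle $\cE$ on $X$ with $\Delta(\cE)=0$ has the form $p_*(\cL\otimes\pi_C^*\cF)$, where $C$ is an \'etale spectral curve, $\cL$ is tautological and $\cF$ is an orbifold bundle on $C$.
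\end{prop}

\begin{proof}
A reduced fibre has square $0$, so by (A) the restriction of $\cE$ to it has degree $0$. By (\ref{elm}) and (B) this restriction has no quotient bundle of negative degree. Hence $\cE$ is semistable of degree $0$ on all reduced fibres, and so on all chart fibres.

\emph{Step 1: the differences of eigenvalues are constant.} Let $Z=-Z\subset T^\vee$ be the spectrum of $\cEnd\,\cE$ on one fixed non-multiple fibre. For $\lambda\notin Z$, the bundle $\cG=\cEnd\,\cE\otimes P_\lambda$ has no cohomology on this fibre and those nearby. So $\pi_*\cG=0$, and $R^1\pi_*\cG$ is a torsion sheaf of length $-\chi(\cG)$. This length is $0$ by (\ref{rr}). By base change, $H^1$ of $\cG$ vanishes on every non-multiple fibre. Thus the spectrum of $\cEnd\,\cE$ on every such fibre lies in the finite set $Z$.

Write $\cE$ in a chart as in Lemma \ref{normal}(2) and put $a(z)=\frac1r\tr A(z)$. For $z\neq0$ the differences of the eigenvalues of $A(z)$ lie in the preimage of $Z$ in $\C$, which is countable. So the characteristic polynomial of the trace-free matrix $A(z)-a(z)$ takes only countably many values. By continuity it is constant. Let $c_1,\dots,c_d$ be its distinct roots, which are distinct modulo $\Lambda$.

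\emph{Step 2: the nilpotent part vanishes.} The projectors onto the generalised eigenspaces of $A(z)$ and its nilpotent part are fixed polynomials in $A(z)-a(z)$. They are holomorphic in $z$ and commute with $A(z)$, so they are holomorphic endomorphisms of $\cE$ on the chart. By Lemma \ref{normal}(1) the nilpotent parts are invariant under $\Z/m$ and under changes of charts. They define a global nilpotent endomorphism, which vanishes because $\cE$ is simple. On the chart we therefore have $\cE=\bigoplus\cE_j$, where the restriction of $\cE_j$ to $\{z\}\times T$ is a sum of copies of the line bundle $a(z)+c_j\in T^\vee$.

\emph{Step 3: the spectral curve.} The spectra at $z$ and at $e^{2\pi i/m}z$ agree. By continuity at $z=0$, this gives $a(e^{2\pi i/m}z)=a(z)$. So $a$ is a holomorphic function of the coordinate $z^m$ on $B$. The spectra thus sweep out a curve $C\subset B\times T^\vee$ which is locally the disjoint union of the graphs of the functions $a+c_j$. In particular $C$ is smooth and unramified over $B$.

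By Lemma \ref{normal}(1), the bundles $\cE_j$, each placed over its own sheet, glue to a bundle $\cE'$ on $X_C$ with $p_*\cE'=\cE$. Since $\cE$ is simple, $C$ is connected. For a tautological $\cL$, the bundle $\cE'\otimes\cL^{-1}$ is trivial on all chart fibres, and so it is of the form $\pi_C^*\cF$.
\end{proof}

\begin{prop}\label{dim}
Let $\cE=p_*(\cL\otimes\pi_C^*\cF)$, where $C$ is an \'etale spectral curve of degree $d$ over $B$, $\cL$ is tautological and $\cF$ is an orbifold bundle of rank $k$. Then $\Delta(\cE)=0$, and $\cE$ is simple if and only if $\cF$ is. In that case $\cE$ is unobstructed and
\begin{equation}\label{h1}
h^1(\ad\cE)=h^1(\cEnd\,\cF)-g=(dk^2-1)(g-1)+\sum_i\dim\Fl_i ,
\end{equation}
where the sum runs over the multiple points of $C$.
\end{prop}

\begin{proof}
In a chart, $\cE=\bigoplus_j\cL_j\otimes\pi^*\cF_j$, with one summand for each sheet of $q:C\to B$. For $j\neq j'$ the bundle $\cL_j^{-1}\otimes\cL_{j'}$ has no cohomology on any chart fibre. Hence $\pi_*\cEnd\,\cE=q_*|\cEnd\,\cF|$, and multiplication by $d\bar w$ identifies this sheaf with $R^1\pi_*\cEnd\,\cE$. The Leray sequence gives
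$$H^0(\cEnd\,\cE)=H^0(\cEnd\,\cF),\qquad H^2(\cEnd\,\cE)=H^1(\cEnd\,\cF)$$
and an exact sequence
\begin{equation}\label{leray}
0\seq H^1(\cEnd\,\cF)\seq H^1(\cEnd\,\cE)\seq H^0(\cEnd\,\cF)\,d\bar w\seq0 .
\end{equation}
So $\chi(\cEnd\,\cE)=0$, and the first two claims follow.

Let $\cF$ be simple. The first equality in (\ref{h1}) follows from (\ref{leray}) and $h^1(\cO_X)=g+1$. The second follows from (\ref{par}), which gives $\chi(\cEnd\,\cF)=k^2d(1-g)-\sum\dim\Fl_i$.

The subspace $H^1(\cO_X)\id$ maps onto the last term of (\ref{leray}). Therefore taking trace-free parts maps $H^1(\cEnd\,\cF)$ onto $H^1(\ad\cE)$. On an orbifold curve every Dolbeault operator is integrable, so $\cF$ has a small deformation $\cF_t$ with bijective Kodaira--Spencer map. The induced deformation $\cE_t$ has the inclusion in (\ref{leray}) as its Kodaira--Spencer map. Twist $\cE_t$ by the $r$-th root near $\cO_X$ of $\det\cE\otimes(\det\cE_t)^{-1}\in\Pic^0(X)$, where $r=dk$. The new deformation preserves the determinant, and its Kodaira--Spencer map is the trace-free part of the old one. So $\cE$ is unobstructed.
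\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
Propositions \ref{struct} and \ref{dim} give the first claim. By Proposition \ref{imm}, the rigid bundles are then those with $\cF$ simple for which (\ref{h1}) vanishes.

If $g\ge2$, this means $d=k=1$.

If $g=1$, it means that all flags are trivial, i.\,e.\ the isotropy groups act on the fibres of $\cF$ by scalars. Then $\cF$ is the product of an orbifold line bundle, which we absorb into $\cL$, and an ordinary bundle on the elliptic curve $C$. On an elliptic curve, simple and stable bundles are the same.

If $g=0$, then $C=B\times\{\lambda\}$ and $X_C=X$. By the rank $1$ case of Proposition \ref{struct}, every line bundle on $X$ is tautological for some $\lambda$. The vanishing of (\ref{h1}) says that $\cF$ is exceptional.
\end{proof}

\begin{example}\label{exkod}
Let $g=1$ and let $\cF$ be a stable rank $2$ bundle on $B$. By \cite{At}, $\ad\cF$ is the sum of the three line bundles of order $2$, so it has no cohomology. By the Leray sequence neither has $\ad\pi^*\cF$. Hence $\pi^*\cF$ is rigid, for instance on every primary Kodaira surface. It is filtrable. Being simple and projectively unitary flat, it is also stable.

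This contradicts \cite[Cor.~6.4]{K11}. The family constructed there moves a line subbundle but need not move the bundle, and the elementary modifications used to distinguish its members depend on the subbundle.
\end{example}

For $g=0$, orbifold bundles are the vector bundles on a weighted projective line \cite{GL}, whose exceptional bundles are studied in detail in \cite{Me}. The following description is enough for our purposes.

\begin{prop}\label{exc}
An orbifold bundle $(\cW,f_1,\dots,f_s)$ of rank $r$ on $\PP^1$ is exceptional if and only if
\begin{enumerate}
\item $\cW\cong\cO(a)^{u}\oplus\cO(a+1)^{r-u}$ for some $a$ and $u$,
\item $\sum\dim\Fl_i=r^2-1$, and
\item the $\Aut\cW$-orbit of $(f_1,\dots,f_s)$ in $\prod\Fl_i$ is open.
\end{enumerate}
In particular, an exceptional bundle is determined by $r$, $\deg\cW$ and the dimensions of the steps of its flags.
\end{prop}

\begin{proof}
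By (\ref{par}) the bundle is exceptional if and only if $H^1(\cEnd\,\cW)=0$ and the map $H^0(\cEnd\,\cW)/\C\to\bigoplus T_{f_i}\Fl_i$ is bijective. The first condition is (1), and it implies $h^0(\cEnd\,\cW)=r^2$. The map is the differential of the orbit map, so it is then bijective exactly if (2) and (3) hold. The irreducible variety $\prod\Fl_i$ has at most one open orbit.
\end{proof}

For example, if $s\ge3$ we may take $\cW=\cO^2$ with three distinct lines at three of the multiple points and trivial flags elsewhere. On a reduced fibre over one of these three points, $\ad\pi^*\cF$ has only one section up to scale, whereas the proof of \cite[Cor.~6.5]{K11} assumes three.

It remains to collect the results.

\begin{proof}[Proof of Theorems \ref{result} and \ref{smooth}]
For minimal surfaces, the list and Theorem \ref{smooth}(1) follow from Proposition \ref{imm} and Theorems \ref{inoue}, \ref{hopf}, \ref{seven} and \ref{ell}. Proposition \ref{blow} extends Theorem \ref{smooth}(1) to all surfaces. Part (2) then follows from Proposition \ref{imm} and (\ref{fam}). Together with Proposition \ref{blow}, it gives the first sentence of Theorem \ref{result}.

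We turn to finiteness. In case 1 it is Corollary \ref{count}. In case 2 it follows from Proposition \ref{exc}, since a twist achieves $0\le\deg\cW<r$.

In case 3 fix $d$ and $k$ with $dk=r$, and an origin of $B$. Using the dual of the isogeny $C\to B$, we see that $C$ is a translate of the image of $(d,\phi):B\to B\times T^\vee$ for some $\phi\in\Hom(B,T^\vee)$. Twisting by a tautological bundle for the graph of a holomorphic map $h:B\to T^\vee$ moves $C$ by $(b,\lambda)\mapsto(b,\lambda+h(b))$. So we may assume that $C$ is a subgroup, and we may reduce $\phi$ modulo $d\Hom(B,T^\vee)$. This leaves finitely many curves $C$. For each of them, Lemma \ref{taut} leaves finitely many $\cL$ modulo $\Pic(C)$. Twists by $\Pic(B)$ change $\deg\cF$ by arbitrary multiples of $r$. Finally, the stable bundles of given rank and degree on $C$ form one orbit of $\Pic^0(C)$ \cite{At}, and the pullback $\Pic^0(B)\to\Pic^0(C)$ is onto.
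\end{proof}

\begin{proof}[Proof of Corollary \ref{ranks}]
In case 1 take $S^{r-1}\cA$. In case 3 take the pullback of a stable bundle of rank $r$ and degree $1$ on $B$. Now let $g=0$.

If $s\le2$, then $\sum\dim\Fl_i\le r^2-r$, and Proposition \ref{exc} forces $r=1$.

For the four listed triples, the orbifold is $\PP^1/G$ with $G$ dihedral, tetrahedral, octahedral or icosahedral. Let $\tilde G\subset SU(2)$ be the binary group. The Harder--Narasimhan filtration of a $G$-equivariant bundle on $\PP^1$ splits, and by averaging it splits equivariantly. So the indecomposable orbifold bundles are the $\cO(a)\otimes R$, where $R$ is an irreducible representation of $\tilde G$ on which $-1$ acts as $(-1)^a$. All of them are exceptional. The degrees of the irreducible representations of $\tilde G$ are exactly the integers from $1$ to $2$, $3$, $4$, $6$, respectively.

In the remaining cases $\sum(1-1/m_i)\ge2$. By omitting points and lowering multiplicities we reach one of the types $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. Inserting zero steps into flags does not affect (\ref{par}), so it suffices to treat these types. Each is the quotient of an elliptic curve $B'$ by a non-trivial cyclic group $G$ fixing the origin $o$. The stable bundle $\cF$ of rank $r$ with determinant $\cO_{B'}(o)$ is unique \cite{At}, hence $G$-invariant. As $\cF$ is simple and $G$ is cyclic, $\cF$ can be made equivariant. It is then exceptional, because $H^1(\cEnd\,\cF)^G=H^1(\cO_{B'})^G=0$.
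\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
The list of surfaces follows from Corollary \ref{ranks}. Part (1) follows from Theorem \ref{inoue} and Corollary \ref{count}. Part (2) holds because every orbifold bundle on a curve has a line subbundle.

In part (3) we have $(d,k)=(1,2)$ or $(2,1)$. The first possibility gives the twists of the bundle in Example \ref{exkod}, since all stable rank $2$ bundles on $B$ are twists of each other. The second gives non-filtrable bundles. Indeed, a saturated subsheaf of rank $1$ would be a subbundle by Lemma \ref{sub}, and its spectrum would be a section of the connected double cover $C\to B$.

It remains to decide when an \'etale spectral curve of degree $2$ exists. Up to translation it is the image of $(2,\phi):B\to B\times T^\vee$, and this image has degree $4/|\ker\phi\cap B[2]|$ over $B$. So we need $|\ker\phi\cap B[2]|=2$. This holds exactly if $\phi$ is an odd multiple of an isogeny whose kernel is cyclic of even order.
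\end{proof}

\end{document}
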